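# The Bernstein problem in codimension two in Minkowski space

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study spacelike submanifolds Mⁿ of Minkowski space ℝ^{n+1,1} with zero mean curvature. In every dimension we prove a Bernstein theorem that contains the theorems of Moser, Bombieri–De Giorgi–Miranda and Cheng–Yau. We prove the stable Bernstein theorem in ℝ^{4,1}, and show that stable cones are flat for n ≤ 6. We also solve the Dirichlet problem on uniformly convex domains, with uniqueness and with no size restriction on the spatial boundary data.

## 1. Introduction

Give ℝ^{n+1,1} the coordinates (x,u,t) ∈ ℝⁿ×ℝ×ℝ and the metric dx²+du²−dt². Put e=∂_u and T=∂_t. Throughout, n ≥ 2 and M is connected. An immersion X: Mⁿ→ℝ^{n+1,1} is *stationary* if it is spacelike and its mean curvature vector vanishes. These are the extremal surfaces of relativity and holography.

For a graph X=(x,u(x),t(x)), stationarity means

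$$g=dx^2+du^2-dt^2>0,\qquad g^{ij}u_{ij}=g^{ij}t_{ij}=0.$$

We write D for the Euclidean gradient, ∇ and Δ for the operators of g, and W=(det g)^{1/2}.

### Known results

When t=0 we have minimal graphs. Entire ones are affine for n ≤ 7, by work of Bernstein, De Giorgi, Almgren and Simons [S], and this fails for n ≥ 8 [BDG]. They are affine in every dimension if Du is bounded [M], or if u ≥ −C(1+|x|) [BDM]. Complete two-sided stable minimal hypersurfaces are flat for n=3 by Chodosh–Li [CL], and are now known to be flat for all n ≤ 6 [HLW].

When u=0 we have maximal graphs. Entire ones are always affine, by Calabi and Cheng–Yau [CY]. There is also a Bernstein and Dirichlet theory when the normal bundle is negative definite; see, for example, [JX, Th].

Ma, Wang and Yang [MWY] treated the mixed case for n=2, and found statements containing both Bernstein's and Calabi's theorems. Their method is complex analytic. I know of no corresponding theorem for n ≥ 3. There the normal bundle is indefinite, so area is neither minimized nor maximized, and the usual Simons and monotonicity formulas have no sign.

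### New results

**Theorem A.** *For every n, an entire stationary graph is affine if any one of the following holds, with C a positive constant:*

- *(a) W² ≤ C(1−|Dt|²);*
- *(b) |Du|+|Dt| ≤ C and W ≥ 1/C;*
- *(c) |Dt|<1 everywhere and u is bounded below;*
- *(d) sup|Dt|<1 and u ≥ −C(1+|x|).*

Part (a) is Moser's theorem when t=0, and it is the full Cheng–Yau theorem when u=0. Part (b) does not assume |Dt|<1.

Stability is defined in §2. For two-sided hypersurfaces of {t=0} it is the usual notion. Every stationary graph with |Dt|<1 is stable.

**Theorem B.** *Let n ≤ 3. A stable stationary Mⁿ→ℝ^{n+1,1} that is either complete or properly immersed is a plane.*

**Theorem C.** *With no assumption on u, an entire stationary graph is affine in each of these cases:*

- *(a) n ≤ 3 and |Dt|<1 everywhere;*
- *(b) n=4 and sup|Dt|<1;*
- *(c) n ≤ 7 and |Dt| ≤ κ₀, where κ₀>0 is an absolute constant.*

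The strict inequality in (a) is needed. The graph u=x₁+x₂x₃, t=x₁ has metric du²+dx₂²+dx₃², so it is stationary, and |Dt|≡1. The dimension in (c) is sharp by [BDG].

**Theorem D.** *Let n ≤ 6. A stable stationary n-dimensional cone over a closed immersed submanifold of {⟨X,X⟩=1} is totally geodesic.*

This is sharp, by the Simons cone.

**Theorem E.** *Let Ω⊂ℝⁿ be bounded, smooth and uniformly convex, and let u₀,t₀∈C^∞(∂Ω). Suppose there is κ<1 such that, for each p∈∂Ω, there are affine functions l^± with*

$$|Dl^\pm|\le\kappa,\qquad l^-\le t_0\le l^+\ \text{on }\partial\Omega,\qquad l^\pm(p)=t_0(p).$$

*Then there is exactly one stationary graph over Ω, smooth and spacelike up to the boundary, with boundary values (u₀,t₀).*

By contrast, in Euclidean space uniqueness fails in codimension two and existence fails in codimension three, even on balls [LO].

I do not prove that |Dt|<1 alone suffices in Theorem C for 4 ≤ n ≤ 7.

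### Method

Engelhardt and Fischetti [EF] observed that, in a null frame, the Jacobi equation is a cooperative system. Our starting point is that the norms of the two null second fundamental forms form a *subsolution of that same system*. The reason is that the commutator terms in Simons' identity drop out.

Null Simons identities were used for marginally trapped surfaces by Andersson–Metzger [AM]. We also adapt ideas of Schoen–Simon–Yau [SSY], Ecker–Huisken [EH], Korevaar [K] and Catino–Mastrolia–Roncoroni [CMR].

## 2. The equations in a null frame

Let M be stationary, with second fundamental form A. Choose null normals L_± with ⟨L_+,L_−⟩=1, and define ω by ∇^⊥L_±=∓ωL_±. For a normal-valued tensor N, put N_±=⟨N,L_±⟩. The components of its covariant derivative are

$$\mathcal DN_\pm=\nabla N_\pm\pm\omega\otimes N_\pm .$$

Set h_±=A_±, a_±=|h_±| and q=h_+·h_−. The tensors h_± are symmetric and trace-free. Every such tensor S satisfies |Sξ|² ≤ (1−1/n)|S|²|ξ|².

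The Jacobi operator JN=Δ^⊥N+Σ⟨A_{ij},N⟩A_{ij} has components

$$(JN)_\pm=\mathcal D^2N_\pm+qN_\pm+a_\pm^2N_\mp, \tag{1}$$

where 𝒟² is the connection Laplacian. Where N_+≠0, the field B=𝒟N_+/N_+ therefore satisfies

$$\operatorname{div}B=-|B|^2-q-a_+^2\frac{N_-}{N_+}+\frac{(JN)_+}{N_+}. \tag{2}$$

Here and below, the same statement holds with + and − exchanged.

If N is a constant vector or the position vector X, then

$$JN^\perp=0,\qquad \mathcal DN_\pm=-h_\pm(N^\top),\qquad |N^\top|^2=\langle N,N\rangle-2N_+N_-. \tag{3}$$

**Lemma 1.** *We have*

$$h_\pm\cdot\mathcal D^2h_\pm=-2qa_\pm^2,\qquad |h_\pm\cdot\mathcal Dh_\pm|^2\le\frac n{n+2}\,a_\pm^2|\mathcal Dh_\pm|^2. \tag{4}$$

*Proof.* By the Codazzi equation, ∇A is totally symmetric and trace-free. Thus (ΔA)_{ij}=Σ_k[∇_k,∇_i]A_{kj}. The Gauss equation gives Ric=−h_+h_−−h_−h_+. Take the + component of the Ricci identity and contract it with h_+. The tangential curvature contributes

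$$\operatorname{Ric}\cdot h_+^2-\sum\big(\langle A_{ij},A_{kl}\rangle-\langle A_{il},A_{kj}\rangle\big)(h_+)_{ij}(h_+)_{kl}.$$

This equals

$$-2\operatorname{tr}(h_+^3h_-)-2qa_+^2+2\operatorname{tr}(h_+^3h_-)=-2qa_+^2.$$

The normal curvature contributes a multiple of tr([h_+,h_−]h_+²), which is zero.

The inequality is the algebraic Kato inequality of [SSY]. Diagonalize h_+, write S_{ijk} for the components of 𝒟h_+, and put Σ₁=Σ_{i,k}S_{iik}² and Σ₂=Σ_{i≠k}S_{iik}². Then |h_+·𝒟h_+|² ≤ a_+²Σ₁. The trace condition gives Σ₁ ≤ nΣ₂, and symmetry gives |S|² ≥ Σ₁+2Σ₂. ∎

Where a_+>0, put Z=∇log a_+ +ω=a_+^{-2}h_+·𝒟h_+. Lemma 1 gives

$$\operatorname{div}Z=\frac{|\mathcal Dh_+|^2}{a_+^2}-2|Z|^2-2q\ \ge\ \Big(\frac2n-1\Big)|Z|^2-2q. \tag{5}$$

**Definition.** M is *stable* if there are a null frame and a smooth normal field V with V_±>0 and (JV)_± ≤ 0. (Compare the stability notions in [EF].)

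For a hypersurface of {t=0} with unit normal ν, use L_±=(ν±T)/√2. Then V_+ +V_− is a positive supersolution of the scalar Jacobi equation. Conversely, such a supersolution f gives V=fν. So we recover ordinary stability.

On a stable M we rescale the frame so that V_+=V_−=φ. We then write

$$Y=\nabla\log\phi,\qquad P_\pm=Y\pm\omega,\qquad a=\max(a_+,a_-),$$

$$h=\frac{h_++h_-}{\sqrt2},\qquad k=\frac{h_+-h_-}{\sqrt2}.$$

Thus |h|²−|k|²=2q and Ric=k²−h². By (2),

$$-\operatorname{div}P_\pm\ge|P_\pm|^2+q+a_\pm^2,\qquad -\operatorname{div}Y\ge|Y|^2+|\omega|^2+|h|^2. \tag{6}$$

In particular Δφ+|h|²φ ≤ 0. Hence, for compactly supported Lipschitz f,

$$\int|h|^2f^2\le\int|\nabla f|^2. \tag{7}$$

## 3. A curvature estimate, and cones

**Lemma 2.** *Let M be stable. Let 0 ≤ η ≤ 1 be continuous and compactly supported. Suppose that, where it is positive, η is smooth, |∇η|² ≤ K and Δη ≥ −K. Then*

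$$\eta a\le\sqrt{n(n+2)K}\,\Big(\frac{\sup\phi}{\inf\phi}\Big)^{1+1/n},$$

*where the supremum and infimum are over the support of η.*

*Proof.* Consider a positive maximum of ηaφ^{−1−1/n}. We may assume a=a_+ there. Put w=log(a_+φ^{−1−1/n}), so that ∇w=Z−P_+−Y/n. At this point q ≤ a², and always |h|² ≥ q. Thus (5) and (6) give

$$\Delta w\ge\Big(\frac2n-1\Big)|Z|^2+|P_+|^2+\frac{|Y|^2}n+\frac{a^2}n .$$

With ξ=Z−P_+=∇w+Y/n, the first two terms equal

$$\frac2n|Z|^2-2Z\cdot\xi+|\xi|^2\ \ge\ -\frac n2|\xi|^2\ \ge\ -n|\nabla w|^2-\frac{|Y|^2}n.$$

So Δw ≥ a²/n−n|∇w|². The function w+log η has a local maximum at our point. Hence ∇w=−∇η/η and η²a² ≤ n(n+2)K there. Comparing any other point with this one gives the claim. ∎

**Proof of Theorem D.** Let r=⟨X,X⟩^{1/2}. On a cone A(∂_r,·)=0, and so (∇_ξA)(∂_r,·)=−A(ξ,·)/r. By Codazzi, Z(∂_r)=−1/r. The components (𝒟_ih_+)_{rj} and (𝒟_ih_+)_{jr} do not contribute to h_+·𝒟h_+. Therefore

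$$|\mathcal Dh_+|^2\ge a_+^2\big(|Z|^2+2r^{-2}\big).$$

Let χ=r^{−(n−4)/2}cos(½ log r) on |log r| ≤ π. If A is not identically zero, χa/φ has a positive interior maximum, say with a=a_+. There P_+=Z+∇log χ and a_+² ≥ q. By (5) and (6),

$$\begin{aligned}0&\ge\operatorname{div}(Z-P_+)+\Delta\log\chi\\ &\ge|P_+|^2-|Z|^2+\frac2{r^2}+\Delta\log\chi\\ &=\frac{\chi''}\chi+\frac{n-3}r\frac{\chi'}\chi+\frac2{r^2}=\frac{7-(n-4)^2}{4r^2}.\end{aligned}$$

This is impossible for 2 ≤ n ≤ 6. ∎

## 4. Entire graphs in all dimensions

### The two Gauss maps

The future null normals of a spacelike graph are ℓ_±=(Dt−s_±Du, s_±, 1), where s_−<s_+ are the roots of

$$|Dt-sDu|^2+s^2=1. \tag{8}$$

Since W²=(1+|Du|²)(1−|Dt|²)+(Du·Dt)², we have

$$s_+-s_-=\frac{2W}{1+|Du|^2}.$$

Put γ=−⟨ℓ_+,ℓ_−⟩∈(0,2]. In the frame L_±=±γ^{−1/2}ℓ_±, we have T_±=∓γ^{−1/2} and e_±=−s_±T_±.

**Lemma 3.** *On every stationary graph,*

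$$\pm\Delta s_\pm\le\frac{2|\nabla s_\pm|^2}{s_+-s_-}.$$

*Proof.* Use the frame just defined, and put B=𝒟T_+/T_+. Applying (1) to the Jacobi fields e^⊥ and T^⊥ gives

$$\Delta s_++2B\cdot\nabla s_++a_+^2(s_+-s_-)=0.$$

By (3), |T^⊤|²=2T_+²−1, and so |B|² ≤ 2a_+². Completing the square in a_+ proves the claim for s_+. The other case is symmetric. ∎

The condition |Dt|<1 is equivalent to s_−<0<s_+, that is, to e_±>0. Such a graph is stable with V=e^⊥. For these graphs we always use this V and the normalization e_±=φ. Since det(g−du²)=1−|Dt|², we have

$$2\phi^2=1-|\nabla u|^2=\frac{1-|Dt|^2}{W^2}. \tag{9}$$

Suppose the graph is also entire, and translate so that X(0)=0. There is c>0 with |x|−|t| ≥ c for |x| ≥ 1. Thus the functions

$$z=|x|^2-t^2,\qquad \varrho=\langle X,X\rangle=z+u^2$$

are nonnegative and proper. Also ∇ϱ=2X^⊤ and Δϱ=2n.

### Proof of Theorem A(a)

The hypothesis implies |Dt|<1. By (9), φ lies between two positive constants. To use ϱ as a cutoff we must bound its gradient, as in [CY].

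*Step 1.* Consider a point where |X_+| ≥ |X_−| and X_+²>nϱ. We claim that w=log(|X_+|/φ) satisfies

$$\Delta w\ge\frac1{2n}|\nabla w|^2. \tag{10}$$

Put B=𝒟X_+/X_+ and σ=−X_−/X_+∈[−1,1]. Then ∇w=B−P_+. Applying (2) to X^⊥ and e^⊥ gives

$$\Delta w=|\nabla w|^2-2B\cdot\nabla w+a_+^2(1+\sigma).$$

Since σ ≤ 1, we have 1/n+2σ ≤ (1+1/(2n))(1+σ). So (3) gives

$$|B|^2\le\Big(1-\frac1n\Big)a_+^2\Big(\frac1n+2\sigma\Big)\le\Big(1-\frac1{2n}\Big)a_+^2(1+\sigma).$$

Completing the square in B proves (10).

*Step 2.* Put ζ=1−ϱ/R², and maximize

$$F=\zeta^{4n}\max(|X_+|,|X_-|)/\phi$$

over {ϱ ≤ R²}. We claim that max F ≤ CR, with C independent of R.

We may assume that the maximum is positive, that |X_+| ≥ |X_−| there, and that X_+²>nR² there. At that point ∇w=−4n∇ζ/ζ, and (10) gives

$$0\ge\Delta(w+4n\log\zeta)\ge4n\Big(\frac{\Delta\zeta}\zeta+\frac{|\nabla\zeta|^2}{\zeta^2}\Big).$$

Hence |∇ζ|² ≤ 2n/R², so |X^⊤| ≤ CR at this point. Now

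$$2X_+X_-=\varrho-|X^\top|^2=O(R^2),\qquad \phi(X_++X_-)=u-X^\top\cdot\nabla u=O(R).$$

It follows that |X_±| ≤ CR there, which proves the claim.

*Step 3.* By Step 2 and (3), |X^⊤| ≤ CR on {ϱ ≤ R²/2}. Lemma 2 applies to η=max(1−2ϱ/R²,0), with K=C/R². Letting R→∞ gives a=0. ∎

### Proof of Theorem A(b)

Here Δ is uniformly elliptic on ℝⁿ, and s_+−s_− ≥ d for a constant d>0. By Lemma 3, the bounded functions v_±=exp(∓2s_±/d) are subharmonic.

Apply the weak Harnack inequality [GT, Theorem 8.18] to sup v_±−v_±. These functions have infimum zero, so their averages over B_R tend to zero as R→∞. There is therefore a sequence of points along which both v_+ and v_− tend to their suprema. Consequently

$$\inf s_+-\sup s_-\ge d.$$

Let σ∈(−1,1) be the midpoint of these two numbers, and let e′=(e+σT)/√(1−σ²). Then

$$\langle e'^\perp,e'^\perp\rangle=\frac{2(s_+-\sigma)(\sigma-s_-)}{\gamma(1-\sigma^2)}\ge\frac{d^2}4 .$$

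A boost of the (u,t)-plane takes e′ to e and preserves entire graphs. After this boost, (9) shows that (a) applies. ∎

### Proof of Theorem A(c) and A(d)

By (a) and (9), it suffices to bound φ below. Since Δφ ≤ 0, any smooth ζ satisfies Δζ ≤ 0 at a positive local maximum of ζ/φ.

For (c), take ζ=n(R−u)²−z on the set {u<R, ζ>0}. This set is relatively compact, and ζ vanishes on its boundary. We have

$$\Delta\zeta=2(n+1)|\nabla u|^2-2n=2-4(n+1)\phi^2.$$

So φ² ≥ 1/(2n+2) at the maximum of ζ/φ. Throughout the set, then,

$$\zeta/\phi\le n(R-\inf u)^2\sqrt{2n+2}.$$

Fix a point and let R→∞. This gives φ² ≥ 1/(2n+2) everywhere.

For (d), we use Korevaar's cutoff. Choose Λ with u ≥ −ΛR on B_R for all R ≥ 1, and put

$$f=\frac12-\frac{|x|^2}{R^2}-\frac u{2\Lambda R}.$$

Then f ≤ 1 on B_R, f ≤ 0 on ∂B_R, and Δf ≥ −C/R².

The vector e^⊥ is tangent to the uniformly spacelike hypersurface {t=t(x)}, so its Euclidean length is at most Cφ. Hence |∇x_i·∇u| ≤ Cφ, and

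$$|\nabla f|\ge-\nabla f\cdot\nabla u\ge\frac{1-2\phi^2}{2\Lambda R}-\frac{C\phi}R.$$

There are thus φ₀,λ>0, independent of R, such that ζ=exp(λf)−1 has Δζ>0 wherever φ ≤ φ₀. So ζ/φ ≤ exp(λ)/φ₀ on B_R. Letting R→∞ bounds φ below. ∎

## 5. Theorems without growth assumptions

### An integral estimate

**Lemma 4.** *Let M be stable. Let 0 ≤ η ≤ 1 be Lipschitz with compact support. Suppose that |∇η|² ≤ β and Δη ≥ −β in the sense of distributions, for a locally bounded function β. Then*

$$\int a^4\eta^4\le C_n\int a^2\eta^2\beta,\qquad\text{and hence}\qquad\int a^4\eta^4\le C_n^2\int\beta^2. \tag{11}$$

*Proof.* Define smooth vector fields U_±=h_±·𝒟h_±−a_±²Y. We have

$$\tfrac12\nabla a_\pm^2=h_\pm\cdot\mathcal Dh_\pm\mp a_\pm^2\omega.$$

By (4),

$$\operatorname{div}(h_\pm\cdot\mathcal Dh_\pm)=|\mathcal Dh_\pm|^2-2qa_\pm^2\mp2\omega\cdot(h_\pm\cdot\mathcal Dh_\pm).$$

Combining these with (6) gives

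$$\operatorname{div}U_\pm\ge|\mathcal Dh_\pm-P_\pm\otimes h_\pm|^2+a_\pm^2|k|^2.$$

The Kato constant in (4) is strictly less than one. Therefore div(U_+ +U_−) ≥ c_n𝓔, where

$$\mathcal E=\sum_\pm\big(|\mathcal Dh_\pm|^2+a_\pm^2|P_\pm|^2\big)+a^2|k|^2 .$$

The quantity 𝓔 does not control a|Y|. We eliminate Y by writing

$$U_\pm=2h_\pm\cdot\mathcal Dh_\pm-a_\pm^2P_\pm-\tfrac12\nabla a_\pm^2 .$$

Test the divergence inequality with η⁴, and integrate the last term by parts a second time. Since Δη⁴ ≥ −4η³β, we get

$$\int\mathcal E\eta^4\le C\int\mathcal E^{1/2}a\eta^3\beta^{1/2}+C\int a^2\eta^3\beta.$$

Thus ∫𝓔η⁴ ≤ C∫a²η²β.

Let b=min(a_+,a_−). Since 2ω=P_+−P_−, we have b²|ω|² ≤ 𝓔. So |∇b|² ≤ C𝓔 almost everywhere. Taking f=bη² in (7) gives

$$\int b^2|h|^2\eta^4\le C\int a^2\eta^2\beta.$$

Finally, a⁴ ≤ C(b²|h|²+a²|k|²). This is clear if |h_+−h_−| ≥ a/2. Otherwise b ≥ a/2 and |h_+ +h_−| ≥ 3a/2, and it holds again. This proves the first inequality in (11). The second follows by Cauchy–Schwarz. ∎

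### Proof of Theorem B

Taking a product with a line reduces n=2 to n=3. Following [CMR], put

$$y=\tfrac23\log\phi,\qquad\tilde g=\phi^{4/3}g,\qquad dm=\phi^{4/3}dv_g=\exp(-y)\,dv_{\tilde g}.$$

The weighted Laplacian of (g̃,m) is φ^{−4/3}Δ.

The unit timelike normal τ=(L_+−L_−)/√2 maps M to hyperbolic space, and ⟨dτ,dτ⟩=k²+ω⊗ω. We use the conformal change formulas, the bound Ric ≥ k²−⅔|h|²g, and (6). They give

$$\widetilde{\operatorname{Ric}}+\tilde\nabla^2y=\operatorname{Ric}-dy^2-(\Delta y)g\ \ge\ \tfrac12dy^2+\tfrac23\langle d\tau,d\tau\rangle. \tag{12}$$

In particular, (g̃,m) has nonnegative Bakry–Émery Ricci tensor with dimension parameter 5.

Let r be the g̃-distance from a fixed point, and let θ be its weighted Laplacian. Along a minimizing radial geodesic, the Riccati equation and (12) give

$$\theta'\le-\tfrac12(\theta+y')^2-\tfrac12y'^2-\tfrac23|\tau'|^2. \tag{13}$$

*Step 1: g̃ is complete.* Suppose not. Take a limit of shortest paths to the boundaries of an exhaustion. This gives a minimizing radial geodesic of finite g̃-length that leaves every compact set.

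Parametrize it by g-arclength s∈[0,S), and put Ψ=exp(y)θ. Then (13) becomes

$$\Psi_s\le-\tfrac12\Psi^2-y_s^2-\tfrac23|\tau_s|^2 .$$

Suppose S=∞. Then Ψ ≥ 0, since otherwise Ψ would blow up in finite time. Moreover,

$$(s\Psi)_s\le\frac1{2s}-sy_s^2\le\frac3{4s}-|y_s|.$$

Hence y ≥ −C−¾ log s for s ≥ 1. The g̃-length ∫exp(y)ds is then infinite, a contradiction.

Suppose S<∞. Then g is incomplete, so X is proper by hypothesis. Put d=S−s. Since Ψ does not blow up before S, we have dΨ ≥ −2. Moreover,

$$(d\,\Psi)_s\le\frac1{2d}-\frac23d\,|\tau_s|^2\le\frac7{8d}-|\tau_s|.$$

So τ travels a hyperbolic distance at most C+⅞ log(1/d), and |⟨τ,T⟩| ≤ Cd^{−7/8}.

A unit vector orthogonal to τ has Euclidean length at most √2|⟨τ,T⟩|. Since d^{−7/8} is integrable, the image of our curve has finite Euclidean length. This contradicts properness.

*Step 2: a volume bound.* Let 𝒥 be the density of m in polar coordinates, so that θ=(log 𝒥)′. Put Q=log 𝒥+2y. Inequality (13) implies

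$$\theta'\le-\tfrac14\theta^2-\tfrac14Q'^2.$$

It follows that θ ≤ 4/r, and that

$$(r\theta)'\le\frac1r-\frac r4Q'^2\le\frac2r-Q'.$$

Thus Q+rθ−2 log r is nonincreasing. Its limit as r→0 is finite and independent of the direction.

If the geodesic minimizes up to distance 2r, then θ(r) ≥ −4/r, again because θ does not blow up earlier. For such r,

$$\mathcal J(2r)\le16\,\mathcal J(r)\le Cr^2\phi(r)^{-4/3}.$$

Integrating over the g̃-ball B̃_R gives

$$m(\tilde B_R)\inf_{\tilde B_R}\phi^{4/3}\le CR^3. \tag{14}$$

We now use the weak Harnack inequality. On a complete weighted manifold with nonnegative Bakry–Émery tensor of dimension N>2, every positive superharmonic function satisfies

$$\int_{B_R}\phi^p\,dm\le C_{N,p}\,m(B_R)\inf_{B_R}\phi^p,\qquad 0<p<\frac N{N-2}.$$

This is Moser's iteration, using weighted volume comparison [Q] and the resulting Poincaré and Sobolev inequalities [SC]. Here N=5, and p=4/3 is less than 5/3. Together with (14), it gives

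$$\int_{\tilde B_R}\phi^{8/3}dv_g=\int_{\tilde B_R}\phi^{4/3}dm\le CR^3.$$

*Step 3.* Let η=χ(r/R), where χ is smooth and nonincreasing, equals 1 on [0,½], and vanishes on [1,∞). The comparison θ ≤ 4/r holds in the sense of distributions. So Lemma 4 applies with β=CR^{−2}φ^{4/3} on B̃_R and β=0 elsewhere. We obtain ∫a⁴η⁴ ≤ C/R, and therefore A=0. ∎

### Proof of Theorem C

Part (a) follows from Theorem B, since the graph is stable and proper.

For the other parts, let |Dt| ≤ κ<1. Identify the hypersurface {t=t(x)} with ℝ^{n+1}, using the coordinates (x,u). Its metric G lies between 1−κ² times the Euclidean metric and the Euclidean metric.

The translates of M along e foliate this hypersurface by G-minimal hypersurfaces. Their unit normal field is a calibration, so the subgraph E of u minimizes G-perimeter. Comparison with Euclidean balls gives

$$\operatorname{vol}\big(M\cap\{|x|^2+u^2<R^2\}\big)\le CR^n.$$

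**(b)** Take a standard cutoff η=χ((x,u)/R). The coordinates are harmonic and have bounded gradients. So Lemma 4 applies with β=C/R² on an annulus of scale R, and β=0 elsewhere.

For n=4 we have ∫β² ≤ C, so ∫_M a⁴<∞. The first inequality in (11) now gives

$$\int a^4\eta^4\le C\Big(\int_{\{\beta>0\}}a^4\Big)^{1/2}\longrightarrow0 .$$

**(c)** We argue by compactness, as in Simon's theorem for integrands close to area [Si]. Suppose there are non-affine examples M_j with κ_j→0. Let II_j be their second fundamental forms for the Euclidean metric of ℝ^{n+2}.

By point selection, translation and dilation, we may assume that 0∈M_j, that |II_j|(0)=1, and that |II_j| ≤ 2 in the Euclidean ball of radius j. These operations preserve the bound on Dt.

Near 0, write M_j as a graph over its tangent plane. The graphing functions have uniform C² bounds and satisfy a uniformly elliptic system g^{ik}f_{ik}=0. By Schauder estimates, a subsequence converges smoothly near 0 to a hypersurface M_∞⊂{t=0} with |II|(0)=1.

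The subgraphs E_j minimize Euclidean perimeter up to factors tending to 1. By the standard compactness and density estimates, a subsequence converges to a perimeter minimizer E with M_∞⊂∂E. Also E−se⊂E for s>0.

For n ≤ 7, such a minimizer is a half-space, by the argument of De Giorgi and Simons (see [G, Chapter 17]). Indeed, a tangent cone at infinity is smooth away from the origin, and its normal ν satisfies ν·e ≥ 0. On the link, Δ(ν·e)=−|A|²ν·e. So the cone is either flat or invariant along e, and in the second case it is smooth at the origin, hence flat. The monotonicity formula then makes E a half-space.

This contradicts |II|(0)=1. ∎

## 6. The Dirichlet problem

We prove Theorem E by continuity, using the boundary data λ(u₀,t₀) for 0 ≤ λ ≤ 1. The following estimates hold for *every* solution that is spacelike up to the boundary, uniformly in λ.

**Gradient and ellipticity bounds.** Since g^{ij}t_{ij}=0, the maximum principle gives λl^− ≤ t ≤ λl^+. At the contact point p, the vector Dt(p) lies on the segment joining λDl^− and λDl^+. Hence |Dt| ≤ κ on ∂Ω.

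Smooth data on a uniformly convex boundary always have affine barriers of bounded slope. So likewise |Du| ≤ K on ∂Ω, for a constant K.

Choose δ>0 with (κ+δK)²+δ² ≤ 1. By (8), s_− ≤ −δ and s_+ ≥ δ on ∂Ω. Lemma 3 and the maximum principle extend these bounds to Ω. Thus |Dt±δDu|² ≤ 1−δ², and averaging gives

$$|Dt|^2+\delta^2|Du|^2\le1-\delta^2\quad\text{in }\Omega.$$

So g is uniformly equivalent to the Euclidean metric. By (9), φ is bounded below.

**Higher estimates.** Let d(x) be the distance to ∂Ω. Lemma 2, with a Euclidean cutoff on B_{d(x)/2}(x), gives a ≤ C/d. In the normalized frame L_±=φℓ_±/s_±, the coordinate components of h_± are

$$(h_\pm)_{ij}=\frac\phi{s_\pm}(s_\pm u_{ij}-t_{ij}).$$

Since s_+−s_− ≥ 2δ, we get |D²u|+|D²t| ≤ C/d.

Let v be u or t. Krylov's boundary estimate [GT, Theorem 9.31], applied to g^{ij}v_{ij}=0, gives α∈(0,1) such that

$$|v(x)-v(p)-Dv(p)\cdot(x-p)|\le C|x-p|^{1+\alpha}\qquad(p\in\partial\Omega).$$

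After rescaling B_{d/2}(x) to unit size, the coefficients g^{ij} are uniformly Lipschitz. With p the boundary point nearest to x, interior Schauder estimates give

$$|Dv(x)-Dv(p)|\le Cd^\alpha,\qquad|D^2v(x)|\le Cd^{\alpha-1}.$$

These estimates bound v in C^{1,α} up to the boundary. Global Schauder estimates then bound all its derivatives.

**Invertibility of the linearization.** Let 𝓕(f)=g^{ij}f_{ij}, where f=(u,t). The mean curvature vector of the graph is (0,𝓕(f))^⊥. At a solution, the linearization of 𝓕 with zero boundary values is Fredholm of index zero from C^{2,α} to C^α.

If ξ lies in its kernel, then N=(0,ξ)^⊥ is a Jacobi field vanishing on the boundary. By (1), the functions μ_±=N_±/φ satisfy

$$\Delta\mu_\pm+2P_\pm\cdot\nabla\mu_\pm=a_\pm^2(\mu_\pm-\mu_\mp).$$

Suppose the larger of their two maxima is μ>0, attained say by μ_+. Then

$$(\Delta+2P_+\cdot\nabla-a_+^2)(\mu-\mu_+)=-a_+^2(\mu-\mu_-)\le0.$$

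The strong maximum principle gives μ_+≡μ, contrary to the boundary values. The same argument applies to −N, so N=0. No nonzero vector (0,ξ) is tangent to a graph, so ξ=0. The linearization is therefore invertible.

**Conclusion.** The set of pairs (λ,f), with f a solution for the data λ(u₀,t₀), is compact by the estimates. Its projection to [0,1] is a local homeomorphism by the implicit function theorem. So the number of solutions is independent of λ. For λ=0, the maximum principle shows that f=0 is the only solution. ∎
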